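\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title[The sharp form of a sum rule]{The sharp form of a sum rule for Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sum of the imaginary parts of the square roots of the eigenvalues of a half-line Schr\"odinger operator with a complex integrable potential $V$. For every prescribed modulus $W=|V|$, we find the supremum of this sum up to an error $O(\|W\|_{L^1})$. The sum is finite for all potentials of modulus $W$ if and only if $\sum\beta_n|\log\beta_n|<\infty$, where $\beta_n=\int_{n-1}^nW\,dx$. In particular, a logarithmic moment of $|V|$ is sufficient, and no smaller weight is.
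\end{abstract}

\maketitle

\section{Introduction}

Let $V\in L^1(\R_+)$ be a complex function, and let
$$
H=-\frac{d^2}{dx^2}+V(x)
$$
act in $L^2(\R_+)$ with the Dirichlet condition at the origin. We list the eigenvalues $\lambda_j\in\C\setminus[0,\infty)$ of $H$ according to their algebraic multiplicities and study the quantity
$$
J(V)=\sum_j\Im\sqrt{\lambda_j},\qquad \Im\sqrt{\lambda_j}>0.
$$
Up to a factor between $1$ and $2$, this is the critical Lieb--Thirring sum $\sum|\lambda_j|^{-1/2}\operatorname{dist}(\lambda_j,\R_+)$; see \cite{DHK}. For real potentials, $J(V)\le C\|V\|_1$ by \cite{We} (see also \cite{HLT}). For complex potentials, each individual eigenvalue obeys $|\lambda_j|\le\|V\|_1^2$; see \cite{AAD}, \cite{FLS}.

Safronov \cite{S} proved that for $0<p<1$
\begin{equation}\label{saf}
J(V)\le C_p\,M\Bigl(1+M^{p-1}\int_0^\infty x^p|V|\,dx\Bigr),\qquad M=\|V\|_1.
\end{equation}
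Korotyaev \cite{K} obtained trace formulas and a further estimate of $J(V)$ for potentials with a finite first moment.

The strongest earlier results known to us are due to Golinskii and Stepanenko \cite{GS}. They estimated $J(V)$ in terms of $\int\omega|V|\,dx$, where the weight $\omega$ satisfies some monotonicity assumptions and the condition $\int_1^\infty dx/(x\,\omega(x))<\infty$. This condition admits $\omega(x)\sim\log^\beta x$ for $\beta>1$, but not for $\beta=1$. They also showed that $J$ is of order $N\log N$ for $V=i\one_{(0,N)}$, and they constructed an integrable potential with $J(V)=\infty$. The failure of the classical inequality for such barriers on the whole line had been found by B\"ogli and \v Stampach \cite{BS}. For optimal bounds on sums of higher powers, see \cite{BP}.

\bigskip

All these upper bounds depend only on $|V|$. Our aim is to find the best bound of this kind. That is, given a function $W\ge0$ with $0<M=\int W\,dx<\infty$, we determine
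$$
J^*(W)=\sup\{J(V):\ |V|=W\}.
$$
We use a partition of the type introduced in \cite{We}. Put $x_0=0$. As long as $\int_{x_{j-1}}^\infty W\,dx>0$, define $x_j$, $I_j=(x_{j-1},x_j)$ and $m_j$ by
$$
m_j=\int_{I_j}W\,dx=\frac1{|I_j|}.
$$
This gives a finite or infinite sequence of intervals. Since $|I_j|\ge1/M$, we have $\sum m_j=M$. With $\log^\pm u=\max(\pm\log u,0)$, set
$$
K_j=\sup_{n\ge j}\frac{m_j+\dots+m_n}{\log(eM/m_n)},\qquad
\Phi(W)=\sum_jm_j\log^+\frac{K_j}{m_j}.
$$
Throughout the paper, $C$ and $c$ denote positive absolute constants.

\begin{theorem}\label{main}
Let $W\ge0$ and $0<M=\int_0^\infty W\,dx<\infty$. Then
$$
\frac1{2\pi}\Phi(W)-CM\le J^*(W)\le\frac1{2\pi}\Phi(W)+CM.
$$
The upper bound holds for $J(V)$ whenever $|V|\le W$. If $\Phi(W)=\infty$, then there is a potential $V$ with $|V|=W$, $\Im V\le0$ and $J(V)=\infty$.
\end{theorem}

The leading part of $\Phi$ is the entropy
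$$
S(W)=\sum_jm_j\log\frac M{m_j},
$$
and this leads to a simple convergence criterion.

\begin{corollary}\label{entropy}
Let $\beta_n=\int_{n-1}^nW\,dx$. The following are equivalent:

{\rm (i)} $J(V)<\infty$ for every $V$ with $|V|=W$;

{\rm (ii)} $S(W)<\infty$;

{\rm (iii)} $\sum_n\beta_n|\log\beta_n|<\infty$.

\noindent
If these conditions hold and $S=S(W)$, then
\begin{equation}\label{ent}
S-M\log(1+S/M)-CM\le2\pi J^*(W)\le S+CM.
\end{equation}
\end{corollary}

Both sides of \eqref{ent} are attained up to $O(M)$. If $W=\one_{(0,N)}$ with an integer $N\ge3$, then $m_j=1$, $S=N\log N$ and $K_j=(N-j+1)/\log(eN)$. Hence
\begin{equation}\label{barrier}
J^*(\one_{(0,N)})=\frac N{2\pi}\bigl(\log N-\log\log N+O(1)\bigr).
\end{equation}
If, on the other hand, the partition is finite and its last interval carries half of the mass, then $K_j\ge cM$ for all $j$, and $2\pi J^*(W)=S+O(M)$.

Condition (iii) can fail for the indicator function of a set of finite measure, so no $L^q$ assumptions imply $J(V)<\infty$. For $W=x^{-1}(\log x)^{-\alpha}\one_{(e,\infty)}$ with $\alpha>1$, it holds exactly when $\alpha>2$. Thus the threshold $\alpha=2$ noticed in \cite{GS} cannot be lowered by any bound in terms of $|V|$. (We make no claim about the particular potential $iW$.) For general weights we have the following statement.

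\begin{corollary}\label{weight}
Let $M=\|V\|_1>0$ and $\Lambda=M^{-1}\int_0^\infty|V|\log(1+Mx)\,dx$. Then
\begin{equation}\label{logw}
J(V)\le\frac M{4\pi}\bigl(\Lambda+\log(1+\Lambda)+C\bigr),
\end{equation}
and $1/(4\pi)$ cannot be replaced by a smaller number. In particular, for every $p>0$,
\begin{equation}\label{power}
J(V)\le CM\Bigl(1+\frac1p\log\Bigl(1+M^{p-1}\int_0^\infty x^p|V|\,dx\Bigr)\Bigr).
\end{equation}
If $\omega\ge1$ is nondecreasing and $\liminf_{x\to\infty}\omega(x)/\log x=0$, then there is a potential $V$ with $\int\omega|V|\,dx<\infty$ and $J(V)=\infty$.
\end{corollary}

As in \cite{S}, \cite{K} and \cite{GS}, the proof starts from a trace formula for the Jost function. For the upper bound we combine energy estimates on the intervals $I_j$ with a WKB substitution and an $L^2$ estimate in the spectral parameter, a combination familiar from \cite{CK}. For the lower bound we perturb the potential $-iW$ by small bumps with random phases, one for each dyadic range of momenta, and average over the phases. This use of subharmonicity goes back to Herman \cite{He}. We do not try to optimize the constant $C$.

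\section{Proof of Theorem~\ref{main}}

{\it 1. Notation.} The substitution $V(x)\mapsto s^2V(sx)$ multiplies $J$, $M$, $m_j$, $K_j$ and $\Phi$ by $s$. We therefore assume that $M=1$. Then
$$
|I_j|\ge1,\qquad h_n:=\log(e/m_n)\ge1,\qquad 1\ge K_1\ge K_2\ge\dots,
$$
and $K_j\le\sum_{n\ge j}m_n$. We write
$$
\B=\{V:\ |V|\le W\},\qquad\T=\{2,1,\tfrac12,\tfrac14,\dots\},\qquad\Delta_t=[t/2,t].
$$
The intervals $\Delta_t$, $t\in\T$, cover $(0,2]$, and $\sum_{t\in\T}t\log(4/t)<\infty$.

Let $V\in\B$. The equation $-y''+Vy=k^2y$ has the solution $\varphi(x,k)$ with $\varphi(0,k)=0$, $\varphi'(0,k)=1$, which is entire and even in $k$. For $\Im k\ge0$, $k\ne0$, it also has the Jost solution $f(x,k)\sim e^{ikx}$, $x\to\infty$. The Jost function $a(k)=f(0,k)$ is given by the series
\begin{equation}\label{series}
a(k)=1+\sum_{n\ge1}\ \int\limits_{0=y_0<y_1<\dots<y_n}\prod_{r=1}^n\frac{e^{2ik(y_r-y_{r-1})}-1}{2ik}\,V(y_r)\,dy_1\dots dy_n,
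\end{equation}
so that
\begin{equation}\label{jost}
|a(k)-1|\le e^{1/|k|}-1,\qquad\Im k\ge0.
\end{equation}
The zeros $k_j$ of $a$ in the upper half-plane $\C_+$ are the numbers $\sqrt{\lambda_j}$, and their orders are the algebraic multiplicities. For these standard facts see \cite{GS}, \cite{GLMZ}.

If $V$ has compact support, then $a$ is entire and $|a(k)|\le\exp\int x|V|\,dx$ for $\Im k\ge0$. In this case put
$$
A(x,k)=e^{ikx}\bigl(\varphi'(x,k)-ik\varphi(x,k)\bigr).
$$
Then $A(x,k)=a(k)$ to the right of the support of $V$, and
\begin{equation}\label{A}
A'=e^{ikx}V\varphi,\qquad2ik\varphi(x,k)=e^{ikx}A(x,-k)-e^{-ikx}A(x,k).
\end{equation}
The second identity, taken for large $x$, shows that for all $x$
\begin{equation}\label{phif}
2ik\varphi(x,k)=a(-k)f(x,k)-a(k)f(x,-k).
\end{equation}

\medskip

{\it 2. Semicontinuity.} We give $\B$ the weak topology of $L^1$. The map $V\mapsto V/W$ identifies $\B$ with the unit ball of $L^\infty(W\,dx)$ in its weak-$*$ topology, so $\B$ is compact and metrizable. Each term of \eqref{series} is continuous on $\B$. Indeed, its kernel can be approximated in $L^1((W\,dx)^{\otimes n})$ by finite sums of products of functions of one variable. By the uniform convergence of \eqref{series} and Vitali's theorem, weak convergence in $\B$ implies locally uniform convergence of the Jost functions in $\C_+$. By Hurwitz's theorem, {\it $J$ is lower semicontinuous on $\B$.}

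Next, {\it every $V\in\B$ is a weak limit of potentials $V_N$ with $|V_N|=W$ and $\Im V_N=\Im V$.} To see this, write
$$
V=W\bigl((2\tau-1)\sqrt{1-b^2}+ib\bigr)
$$
with measurable functions $0\le\tau\le1$ and $-1\le b\le1$. Take $V_N=W(\pm\sqrt{1-b^2}+ib)$, with the plus sign exactly where the fractional part of $Nx$ is less than $\tau(x)$.

It follows that $J^*(W)=\sup_\B J$, and that it suffices to prove the upper bound for compactly supported $V\in\B$.

\medskip

{\it 3. The trace formula.} Let $V\in\B$ have compact support. Put
$$
L(k)=\log|a(k)a(-k)|,\qquad\kappa_R(k)=\min(1,R^2/|k|^2).
$$
For every $R>0$ we have Carleman's formula
\begin{equation}\label{carl}
\sum_j\kappa_R(k_j)\Im k_j=\frac1{2\pi}\int_0^\infty L\,\kappa_R\,dk-\frac R\pi\int_0^\pi\log|a(Re^{i\theta})|\sin\theta\,d\theta.
\end{equation}
We recall its derivation. Since $a$ is entire and tends to $1$ at infinity in the closed upper half-plane,
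$$
\log|a(k)|=\sum_j\log\Bigl|\frac{k-k_j}{k-\overline{k_j}}\Bigr|+\frac1\pi\int_\R\frac{\Im k}{|k-\xi|^2}\log|a(\xi)|\,d\xi,\qquad k\in\C_+.
$$
Put $k=Re^{i\theta}$ and integrate against $\sin\theta\,d\theta$ over $(0,\pi)$. Expansion in Fourier series gives
$$
\int_0^\pi\log\Bigl|\frac{k-\overline{k_j}}{k-k_j}\Bigr|\sin\theta\,d\theta=\frac\pi R\kappa_R(k_j)\Im k_j,\qquad
\int_0^\pi\frac{\Im k}{|k-\xi|^2}\sin\theta\,d\theta=\frac\pi{2R}\kappa_R(\xi),
$$
and \eqref{carl} follows.

By \eqref{jost}, we have $\bigl|\log|a(k)|\bigr|\le C$ for $|k|\ge2$, $\Im k\ge0$. In particular, $|k_j|<2$. Taking $R=2$, we obtain
\begin{equation}\label{up}
J(V)\le\frac1{2\pi}\int_0^2L\,dk+C.
\end{equation}
Since $\log|a(Re^{i\theta})|\le1/R$, we also obtain
\begin{equation}\label{low}
J(V)\ge\frac1{2\pi}\int_0^2L\,\kappa_R\,dk-C,\qquad0<R\le2.
\end{equation}

\medskip

{\it 4. The upper bound.} Let $V\in\B$ have compact support and let $k>0$. For $\mu\ge k$ put $u_\mu=|\varphi'|^2+\mu^2|\varphi|^2$. Then
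\begin{equation}\label{energy}
u_\mu'=2\Re\bigl((V-k^2+\mu^2)\varphi\overline{\varphi'}\bigr)\le\frac{W+\mu^2-k^2}\mu\,u_\mu.
\end{equation}
Write $u=u_k$. Taking $\mu=k$, we see that $\log u$ increases by at most $m_j/k$ across $I_j$. If $k<m_j$, we take $\mu=m_j$ instead. Then $\log u_\mu$ increases by at most $2$ across $I_j$, while $u\le u_\mu\le(m_j/k)^2u$. Since $u(0)=1$, we conclude that
\begin{equation}\label{head}
\log u(x_N)\le\sum_{j\le N}\chi\Bigl(\frac{m_j}k\Bigr),\qquad
\chi(s)=\begin{cases}s,&s\le1,\\2+2\log s,&s>1.\end{cases}
\end{equation}

Fix $t\in\T$. Let $N=N(t)$ be the number of indices $j$ with $K_j>t/6$, and put
$$
y=x_N,\qquad\sigma(x)=\frac1t\int_y^xW\,ds\quad(x\ge y).
$$
If $n>N$, then $K_{N+1}\le t/6$ gives $6\sigma(x_n)\le h_n$. Therefore
\begin{equation}\label{tail}
\sum_{n>N}m_n^2\,e^{6\sigma(x_n)}\le e\sum_nm_n=e.
\end{equation}
We will show that the part of $V$ to the right of $y$ contributes little to the integral of $L$ over $\Delta_t$.

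Let $k\in\Delta_t$, $\xi=\pm k$ and $x\ge y$. By \eqref{energy}, $u(x)\le u(y)e^{2\sigma(x)}$. Hence, by \eqref{A},
$$
|A(x,\xi)|\le\sqrt{2u(y)}\,e^{\sigma},\qquad|A'(x,\xi)|\le2\sqrt{u(y)}\,\sigma'e^\sigma.
$$
The function $\eta(x,\xi)=(2i\xi)^{-1}\int_y^xV\,ds$ satisfies $|\eta|\le\sigma$ and $|\eta'|\le\sigma'$. From \eqref{A} we get
$$
\bigl(e^{\eta(x,\xi)}A(x,\xi)\bigr)'=\frac{V(x)}{2i\xi}\,e^{2i\xi x}e^{\eta(x,\xi)}A(x,-\xi).
$$
Consequently,
$$
e^{\eta(\infty,\xi)}a(\xi)=A(y,\xi)+\frac1{2i\xi}\int_y^\infty Q'(x,\xi)\,g(x,\xi)\,dx,
$$
where
$$
Q(x,\xi)=\int_y^xV(s)e^{3\sigma(s)}e^{2i\xi s}\,ds,\qquad g(x,\xi)=e^{-3\sigma(x)+\eta(x,\xi)}A(x,-\xi).
$$
The bounds above give $|g|\le C\sqrt{u(y)}\,e^{-\sigma}$ and $|g'|\le C\sqrt{u(y)}\,\sigma'e^{-\sigma}$. Integrating by parts, we find that
\begin{equation}\label{parts}
\bigl|e^{\eta(\infty,\xi)}a(\xi)\bigr|\le C\sqrt{u(y)}\,\Bigl(1+\frac{Z(\xi)}t\Bigr),\qquad Z(\xi)=\int|Q(x,\xi)|\,d\nu(x).
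\end{equation}
Here $d\nu=\sigma'e^{-\sigma}dx+e^{-\sigma(\infty)}\delta_\infty$ is a probability measure on $[y,\infty]$ that does not depend on $\xi$.

For any function $F$ with $|F|\le{\rm const}\cdot W$,
\begin{align*}
\int_\R e^{-\xi^2}\Bigl|\int F(s)e^{2i\xi s}ds\Bigr|^2d\xi
&\le\sqrt\pi\iint|F(s)F(s')|e^{-(s-s')^2}ds\,ds'\\
&\le C\sum_n\Bigl(\int_{I_n}|F|\,ds\Bigr)^2,
\end{align*}
because $\operatorname{dist}(I_n,I_{n'})\ge|n-n'|-1$. By \eqref{tail}, it follows that $\int_{-2}^2|Q(x,\xi)|^2d\xi\le C$ for all $x$. Hence $\int_{-2}^2Z^2d\xi\le C$, and the mean value of $Z(\pm k)$ over $\Delta_t$ is at most $Ct^{-1/2}$.

Now multiply the inequalities \eqref{parts} for $\xi=k$ and $\xi=-k$. The exponential factors cancel, since $\eta$ is odd in $\xi$. By \eqref{head} and the concavity of the logarithm,
$$
\int_{\Delta_t}L\,dk\le\sum_{j\le N(t)}\int_{\Delta_t}\chi\Bigl(\frac{m_j}k\Bigr)dk+Ct\log\frac4t.
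$$
If $j\le N(t)$, then $\Delta_t\subset(0,6K_j)$. Summing over $t$, we get
$$
\int_0^2L\,dk\le\sum_j\int_0^{6K_j}\chi\Bigl(\frac{m_j}k\Bigr)dk+C\le\sum_jm_j\Bigl(4+\log^+\frac{6K_j}{m_j}\Bigr)+C\le\Phi(W)+C.
$$
Together with \eqref{up}, this proves the upper bound.

\medskip

{\it 5. The lower bound: construction of the potential.} The remaining assertions of the theorem will be derived from the next statement, which we prove in parts 5--9.

\begin{proposition}\label{prop}
Let $1\le\ell<q$ be indices of intervals of the partition, and put
$$
K_j^q=\max_{j\le n\le q}\frac{m_j+\dots+m_n}{h_n}.
$$
Let $U\in\B$ vanish on $(x_\ell,\infty)$ and satisfy $\Im U\le0$, and let $a_U$ be its Jost function. Then there is $V\in\B$ with $\Im V\le0$ and $V=U$ on $(0,x_\ell)$, such that
$$
J(V)\ge\frac1{2\pi}\sum_{\ell<j\le q}m_j\log^+\frac{K_j^q}{m_j}-\frac2\pi\int_0^2\log^-|a_U(k)|\,dk-C.
$$
\end{proposition}

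Put $s_\ell=0$, $s_n=m_{\ell+1}+\dots+m_n$, and
$$
R=K^q_{\ell+1}=\max_{\ell<n\le q}\frac{s_n}{h_n}\le1,\qquad G(\tau)=\max_{\ell<n\le q}(s_n-\tau h_n).
$$
Then $G(R)=0$ and $0\le G\le1$ on $(0,R]$. For $t\in\T$, let $n(t)$ be an index at which the maximum defining $G(\min(t,R))$ is attained. We need two properties of this choice. The first is
\begin{equation}\label{cost}
\sum_{t\in\T}t\,\kappa_R(t)\,h_{n(t)}\le4.
\end{equation}
Indeed, for $t\le R$ we have $th_{n(t)}\le2(G(t/2)-G(t))$, and the sum of the right-hand sides telescopes. For $t>R$ we have $Rh_{n(t)}=s_{n(t)}\le1$, so the corresponding term is at most $R/t$. The second property is
\begin{equation}\label{before}
\ell<j\le q,\quad m_j\le t<K_j^q\quad\Longrightarrow\quad j<n(t).
\end{equation}
Indeed, $t<K_j^q\le R$, and $s_n-s_{j-1}>th_n$ for some $n$ with $j\le n\le q$. Thus $G(t)>s_{j-1}$. On the other hand, $n(t)\le j$ would give $G(t)\le s_j-t\le s_{j-1}$.

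Let $c_0\le1/8$ be a small absolute constant, to be fixed in part 8. Divide $I_{n(t)}$ into at most $2/(c_0t^3m_{n(t)})$ intervals of length at most $c_0t^3$. Let $P_t$ be one on which the integral of $W$ is largest, and let $y_t$ be its left endpoint. Then
\begin{equation}\label{mu}
|P_t|\le c_0t^3\le1,\qquad\mu_t:=\int_{P_t}W\,dx\ge\tfrac12c_0t^3m_{n(t)}^2.
\end{equation}
For a sequence $z=(z_t)_{t\in\T}$ with $|z_t|\le1$, define
$$
w=W\Bigl(\one_{(x_\ell,x_q)}-\sum_t\frac t8\one_{P_t}\Bigr),\qquad
V_z=U-iw+W\sum_t\frac t8z_t\one_{P_t}.
$$
Since $\sum t/8=1/2$, we have $0\le w\le W$, $V_z\in\B$ and $\Im V_z\le0$. All these potentials equal $U$ on $(0,x_\ell)$ and vanish on $(x_q,\infty)$. We write $a_z$ and $L_z$ for the functions associated with $V_z$. In parts 6--9, the symbols $\varphi$, $f$ and $A$ refer to $V_0=U-iw$.

\medskip

{\it 6. Averaging over the phases.} We begin with an elementary inequality. Let $F$ be analytic in a neighborhood of the closed unit disk, with $|F|\le e^B$ in the disk, $B\ge0$. Put
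$$
X=\frac1{2\pi}\int_0^{2\pi}\log|F(e^{i\theta})|\,d\theta,\qquad Y=\log\frac{|F'(0)|}{4+2B}.
$$
Then
\begin{equation}\label{XY}
X\ge\min(Y,2Y).
\end{equation}
To prove this, assume that $F\not\equiv0$ and write $F=e^BF_1F_2$, where $F_1$ is inner and $F_2$ is outer. We have $|F_2|\le1$ and $|F_2(0)|=e^{X-B}$. Carath\'eodory's inequality for $-\log F_2$ gives $|F_2'(0)|\le2(B-X)|F_2(0)|$. Also $|F_1(0)|\le1$ and $|F_1'(0)|\le1$. Hence
$$
|F'(0)|\le e^X(1+2B-2X)\le(4+2B)\exp\bigl(\max(X,X/2)\bigr),
$$
which is \eqref{XY}.

Now let the $z_t$ be independent and uniformly distributed on the unit circle. Fix $t\in\T$ and $k\in\Delta_t$. Let $a^\zeta$ be the Jost function corresponding to $z_t=\zeta$, with all other coordinates equal to zero. Since $\log|a_z(\pm k)|$ is subharmonic in each coordinate,
$$
\E\log|a_z(\pm k)|\ge\frac1{2\pi}\int_0^{2\pi}\log\bigl|a^{e^{i\theta}}(\pm k)\bigr|\,d\theta.
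$$
More precisely, this holds when all but finitely many of the other coordinates are replaced by zero, and one passes to the limit by Fatou's lemma, using \eqref{jost}. Consequently $\E L_z(k)\ge X$, where $X$ is associated with the function
$$
F(\zeta)=a^\zeta(k)\,a^{-\zeta}(-k).
$$
By \eqref{jost}, we can take $B=4/t$.

Let $\varphi_z$ be the solution $\varphi$ for the potential $V_z$. Differentiating the Wronskian $f\varphi_z'-f'\varphi_z$, we get $a_z(k)-a_0(k)=\int(V_z-V_0)\varphi_zf\,dx$. Therefore
$$
\frac{\partial a^\zeta(\pm k)}{\partial\zeta}\Big|_{\zeta=0}=\frac t8\int_{P_t}W\varphi(x,k)f(x,\pm k)\,dx.
$$
By \eqref{phif}, the Jost solutions drop out of $F'(0)$:
$$
F'(0)=\frac{ikt}4\int_{P_t}W\varphi(x,k)^2\,dx.
$$
We have proved that, for $k\in\Delta_t$,
\begin{equation}\label{avg}
\E L_z(k)\ge\min(Y,2Y),\qquad Y=\log\Bigl|\frac{kt}{16+32/t}\int_{P_t}W\varphi(x,k)^2dx\Bigr|.
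\end{equation}

\medskip

{\it 7. Growth of the solution.} Let $\Re k>0$, $\Im k\ge0$, and put $D=\varphi'-ik\varphi$. Since
$$
\Im(\overline\varphi\varphi')(x)=\int_0^x\Im(V_0-k^2)|\varphi|^2ds\le0,
$$
we have $\Im(\overline\varphi D)\le-|\varphi|^2\Re k$. The functions $\varphi$ and $\varphi'$ have no common zeros, so $D\ne0$. The ratio $\psi=\varphi/D$ is therefore analytic in $k$, and $\Im\psi\ge|\psi|^2\Re k$. In particular,
\begin{equation}\label{psi}
\Im\psi\ge0,\qquad|\psi|\le1/\Re k.
\end{equation}
By \eqref{A}, $A'/A=V_0\psi$, and $A(x_\ell,k)=a_U(k)$. Thus, for $k>0$,
\begin{equation}\label{gain}
\log|D(y_t,k)|^2=2\log|a_U(k)|+\Gamma_t(k),\qquad\Gamma_t(k)=2\int_{x_\ell}^{y_t}w\,\Im\psi\,dx\ge0.
\end{equation}

The function $\rho=\psi-i/(2k)$ satisfies the equation
$$
\rho'=2ik\rho-V_0\psi^2.
$$
In the sector $0\le\arg k\le\pi/4$ we have $|\psi|\le\sqrt2/|k|$ and $|\rho|\le2/|k|$. Let $j\ge2$, $x\in\overline{I_j}$, and put $\hat m_j=m_{j-1}+m_j\le1$. We integrate the equation from $x_{j-2}$ to $x$ and use $x-x_{j-2}\ge1/m_{j-1}$. This gives
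\begin{equation}\label{ray}
|\rho(x,re^{i\pi/4})|\le\frac2re^{-\sqrt2r/m_{j-1}}+\frac{2\hat m_j}{r^2}\le\frac{4\hat m_j}{r^2},\qquad r>0.
\end{equation}
We draw two conclusions from \eqref{ray}.

First, for $b\ge\hat m_j$, replace the segment $[\hat m_j,b]$ by two circular arcs and a part of the ray $\arg k=\pi/4$. Cauchy's theorem gives $\bigl|\int_{\hat m_j}^b\rho\,dk\bigr|\le4+\pi$. Hence
\begin{equation}\label{cauchy}
2\int_{\hat m_j}^b\Im\psi(x,k)\,dk\ge\log\frac b{\hat m_j}-C,\qquad x\in I_j.
\end{equation}

Second, \eqref{ray} with $r=16$ gives
$$
\Im\psi(y_t,16e^{i\pi/4})\ge\frac1{16}\Bigl(\frac1{2\sqrt2}-\frac14\Bigr)>0.
$$
As a function of $k^2\in\C_+$, $\Im\psi$ is nonnegative and harmonic. By the Poisson representation, $r^{-2}\Im\psi(y_t,re^{i\pi/4})$ does not increase with $r$. So there is an absolute constant $c_1>0$ such that
\begin{equation}\label{harnack}
|\psi(y_t,te^{i\pi/4})|\ge c_1t^2,\qquad t\in\T.
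\end{equation}

\medskip

{\it 8. Cancellation in the integral over $P_t$.} The integral in \eqref{avg} may be small for some real $k$. To show that this happens rarely, put
$$
v(x,k)=\frac{\varphi(x,k)}{D(y_t,k)},\qquad g_t(k)=\frac1{\mu_t}\int_{P_t}Wv^2dx.
$$
The function $g_t$ is analytic near the rectangle
$$
\Pi_t=\{k:\ t/4\le\Re k\le2t,\ \ 0\le\Im k\le t\}.
$$
At $x=y_t$ we have $v=\psi$ and $v'=1+ik\psi$. Moreover, $|P_t|\le1$ and $\int_{P_t}|V_0-k^2|\,dx\le C$ for $k\in\Pi_t$. By \eqref{psi} and Gronwall's inequality,
$$
|v|+|v'|\le C_1/t,\qquad x\in P_t,\quad k\in\Pi_t,
$$
where the absolute constant $C_1\ge2$ does not depend on $c_0$. Hence $|g_t|\le C_1^2/t^2$ on $\Pi_t$, and $|v(x,k)-\psi(y_t,k)|\le C_1c_0t^2$ for $x\in P_t$.

We now fix $c_0=\min(1/8,\,c_1/(4C_1))$. At the point $k=te^{i\pi/4}$, \eqref{harnack} shows that $|v(x,k)/\psi(y_t,k)-1|\le1/4$ on $P_t$. Therefore
$$
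|g_t(te^{i\pi/4})|\ge c_1^2t^4/4.
$$
The function $\log\bigl(C_1^2t^{-2}/|g_t|\bigr)$ is superharmonic in $\Pi_t$ and is not less than $\log^-|g_t|\ge0$. By scaling, the harmonic measure of $\Pi_t$ at $te^{i\pi/4}$ has density at least $c/t$ on $\Delta_t$. It follows that
\begin{equation}\label{nodes}
\int_{\Delta_t}\log^-|g_t(k)|\,dk\le Ct\log\frac4t.
\end{equation}

\medskip

{\it 9. Summation over $t$.} The integral in \eqref{avg} equals $\mu_tg_t(k)D(y_t,k)^2$. By \eqref{mu} and \eqref{gain}, we have $Y\ge\Gamma_t-E_t$ on $\Delta_t$, where
$$
E_t=2\log^-|a_U|+\log^-|g_t|+2h_{n(t)}+C\log(4/t)\ge0.
$$
Since $\Gamma_t\ge0$, \eqref{avg} gives $\E L_z\ge\Gamma_t-2E_t$ on $\Delta_t$. Also $\kappa_R\le\min(1,4\kappa_R(t))$ on $\Delta_t$. The functions $L_z$ are bounded above uniformly in $z$ and $k$, so Fubini's theorem applies. Using \eqref{cost} and \eqref{nodes}, we obtain
\begin{equation}\label{sum}
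\E\int_0^2L_z\kappa_R\,dk\ge\sum_t\int_{\Delta_t}\Gamma_t\,\kappa_R\,dk-4\int_0^2\log^-|a_U|\,dk-C.
\end{equation}

Suppose that $\ell<j\le q$, $k\in\Delta_t$ and $\hat m_j\le k<K_j^q/2$. Then $\kappa_R(k)=1$ and $m_j\le t<K_j^q$. By \eqref{before}, $I_j\subset(x_\ell,y_t)$. Since $w\,\Im\psi\ge0$, we may keep only such pairs $(j,k)$ in the sum in \eqref{sum}. By \eqref{cauchy},
$$
\sum_t\int_{\Delta_t}\Gamma_t\,\kappa_R\,dk\ge\sum_{\ell<j\le q}\Bigl(\int_{I_j}w\,dx\Bigr)\log^+\frac{K_j^q}{\hat m_j}-C.
$$
Replacing $\hat m_j$ by $m_j$ changes the last sum by at most
$$
\sum_jm_j\log\Bigl(1+\frac{m_{j-1}}{m_j}\Bigr)\le1.
$$
Replacing $\int_{I_j}w\,dx$ by $m_j$ then changes it by at most
$$
\sum_t\frac t8\,m_{n(t)}\log\frac1{m_{n(t)}}\le1.
$$
Finally, choose $z$ for which $\int_0^2L_z\kappa_R\,dk$ is not less than its mean value, and apply \eqref{low} to $V=V_z$. This proves Proposition~\ref{prop}.

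\medskip

{\it 10. End of the proof.} The term with $j=1$ in $\Phi(W)$ is at most $m_1\log(1/m_1)\le1$. So the lower bound is trivial if the partition has only one interval. Otherwise, apply the proposition with $\ell=1$ and $U=0$, so that $a_U=1$. Take $q$ to be the last index, or let $q\to\infty$ if there is none. Since $K_j^q$ increases to $K_j$, we get
$$
J^*(W)=\sup_\B J\ge\frac1{2\pi}\Phi(W)-C.
$$

Now let $\Phi(W)=\infty$; the partition is then infinite. The set $\B_-=\{V\in\B:\Im V\le0\}$ is a compact metrizable space. For every integer $N\ge1$, its subsets
$$
\{V\in\B_-:\ J(V)>N\},\qquad\{V\in\B_-:\ \|V\|_1>1-1/N\}
$$
are open, because $J$ and the norm are lower semicontinuous. The second set is dense by part 2. To see that the first is dense, take $V_*\in\B_-$ and apply the proposition to $U=V_*\one_{(0,x_\ell)}$. The integral of $\log^-|a_U|$ is finite, since $a_U$ is entire and not identically zero. So for $q$ large enough we obtain $V\in\B_-$ with
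$$
J(V)>N,\qquad\|V-V_*\|_1\le2\int_{x_\ell}^\infty W\,dx,
$$
and $\ell$ can be taken arbitrarily large. By Baire's theorem, all these sets have a common point $V$. It satisfies $|V|=W$ and $J(V)=\infty$. \hfill$\Box$

\section{Proof of Corollaries~\ref{entropy} and~\ref{weight}}

{\it 1. Comparison of $\Phi$ and $S$.} Let $M=1$. Since $K_j\le1$, we have $\Phi\le S$. For the opposite estimate, fix $q$ and put $S_q=\sum_{j\le q}m_j\log(1/m_j)$ and $r_j=m_j+\dots+m_q$. For $j\le q$,
$$
K_j(1+S_q)\ge\sum_{n=j}^qm_nK_jh_n\ge\sum_{n=j}^qm_n(m_j+\dots+m_n)\ge\frac{r_j^2}2.
$$
Also $\sum_{j\le q}m_j\log(1/r_j)\le\int_0^1\log(1/r)\,dr=1$. Therefore
$$
\Phi\ge\sum_{j\le q}m_j\log\frac{K_j}{m_j}\ge S_q-\log(2+2S_q)-2.
$$
Letting $q$ increase, we see that $\Phi$ and $S$ are finite simultaneously. Theorem~\ref{main} now gives \eqref{ent} and the equivalence of (i) and (ii).

\medskip

{\it 2. Unit intervals.} Here $M$ is arbitrary. Let $S'=\sum\beta_n\log(M/\beta_n)$, so that (iii) means $S'<\infty$. Let $S''$ be the analogous sum for the partition into the intervals $I_j\cap(n-1,n)$. Splitting a mass $m$ into at most $N$ parts increases such a sum by an amount between $0$ and $m\log N$. The interval $I_j$ meets at most $2+1/m_j\le(2+1/M)M/m_j$ unit intervals, and a unit interval meets at most $M+2$ of the $I_j$. Hence
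$$
S\le S''\le2S+M\log(2+1/M),\qquad S'\le S''\le S'+M\log(M+2).
$$
Thus (ii) and (iii) are equivalent, and Corollary~\ref{entropy} is proved.

\medskip

{\it 3. The logarithmic weight.} Let $W=|V|$, $M=1$, $\Lambda<\infty$, and put $b_j=1+x_j$. For $\varepsilon>0$, the numbers $p_j=\varepsilon|I_j|b_j^{-1-\varepsilon}$ satisfy
$$
\sum_jp_j\le\varepsilon\int_0^\infty(1+x)^{-1-\varepsilon}dx=1.
$$
We sum the inequalities $m_j\log(p_j/m_j)\le p_j-m_j$ and use $|I_j|=1/m_j$. This gives
$$
2S\le\log\frac1\varepsilon+(1+\varepsilon)\sum_jm_j\log b_j\le\log\frac1\varepsilon+(1+\varepsilon)\Bigl(\Lambda+\sum_jm_j\log\frac{b_j}{b_{j-1}}\Bigr).
$$
The last sum is bounded by an absolute constant. Indeed, the terms with $b_j\le2b_{j-1}$ contribute at most $\log2$. For each of the other terms, $m_j=1/(b_j-b_{j-1})\le2/b_j$, so the term is at most $2b_j^{-1}\log b_j$; and the $r$-th such $b_j$ is at least $2^r$. Taking $\varepsilon=1/(1+\Lambda)$, we obtain
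$$
2S\le\Lambda+\log(1+\Lambda)+C.
$$
By \eqref{ent}, this proves \eqref{logw}. If $|V|=\one_{(0,N)}$, then $M=N$ and $\Lambda=2\log N+O(1)$, so \eqref{barrier} shows that the constant $1/(4\pi)$ is optimal.

Since $1+s\le2(1+s^p)^{1/p}$ for $s\ge0$, Jensen's inequality gives
$$
\Lambda\le\log2+\frac1p\log\Bigl(1+M^{p-1}\int_0^\infty x^p|V|\,dx\Bigr),
$$
and \eqref{power} follows.

\medskip

{\it 4. Smaller weights.} Let $\omega$ be as in Corollary~\ref{weight}. Choose integers $N_r\ge3$ with $N_{r+1}\ge2N_r$ and $\omega(2N_r)\le2^{-r}\log N_r$. Put
$$
W=\sum_{r\ge1}\frac{\one_{(N_r,2N_r)}}{N_r\log N_r}.
$$
Then $\int W\,dx\le\int\omega W\,dx\le1$, while each interval $(N_r,2N_r)$ contributes at least $1$ to the series $\sum\beta_n|\log\beta_n|$. By Corollary~\ref{entropy}, there is a potential $V$ with $|V|=W$ and $J(V)=\infty$. \hfill$\Box$

\end{document}
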